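\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[BV pushforward beyond perturbation theory]{BV pushforward beyond perturbation theory:\\ the $\Phi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

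\begin{document}

\begin{abstract}
We prove, without perturbation theory, that the BV pushforward is a homotopy equivalence of BV complexes for the renormalized $\Phi^4_3$ model on $\RR^3$, at every coupling and every mass. The effective theory can be the Wilson--Polchinski theory or a lattice theory of block spins, at a sufficiently small length scale. At and above the critical mass, the Wilson--Polchinski pushforward is an equivalence at every scale. The full BV integral, on the other hand, is a quasi-isomorphism if and only if the mass is strictly above the critical one. We also show that the renormalized BV differential is densely defined in all degrees. The observable-lifting map and the chain homotopy come from a random deformation retraction of the space of fields, whose time is the renormalization scale.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a Euclidean action on a finite-dimensional Euclidean space $H$, and let $\mu\propto e^{-S}\dr\phi$ (we set $\hbar=1$). The BV complex consists of functions on $T^*[-1]H$, that is, of polyvector fields on $H$, with the differential
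\[
Q=\{S,-\}-\Delta=\sum_i\Big(\frac{\partial S}{\partial\phi^i}-\frac{\partial}{\partial\phi^i}\Big)\frac{\partial}{\partial\xi_i}.
\]
Integration by parts identifies $Q$ with the adjoint of the de Rham differential:
\begin{equation}\label{adjoint}
\EE_\mu\la QX,\alpha\ra=\EE_\mu\la X,\dr\alpha\ra .
\end{equation}
In a field theory, $S$ contains infinite counterterms and $\Delta$ diverges, but \eqref{adjoint} involves only the measure. We take it as the definition of the renormalized differential. The BV complex $\Obs(\mu)$ consists of the square-integrable polyvector fields $X$ for which a square-integrable $QX$ exists (Definition \ref{def: Obs}).

Cattaneo and Mnev \cite{CM} proved that the BV pushforward is a quasi-isomorphism for finite-dimensional spaces of fields, with observables that are formal power series in the fields and in $\hbar$. We ask whether this remains true for an actual quantum field theory. Let $\mu$ be a $\Phi^4_3$ measure on $\RR^3$ with coupling $\lambda>0$ and mass parameter $m^2\in\RR$, with both cutoffs removed. Let $m_c^2$ be the critical mass, and let $H=L^2(\RR^3)$ (see Section \ref{sec: phi4}). Let $\Pi_\ell$ be averaging over cubes of side $\ell$, with $\Pi_0=\id$. For $a>0$ one has:
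\begin{enumerate}[(i)]
\item The effective theory $\mu'$, which is the law of the infrared field $\psi=\Pi_\ell\phi+a^{-1/2}\zeta$. Here $\zeta$ is an independent white noise on $\Pi_\ell H$. Formally,
\begin{equation}\label{Seff}
e^{-S'(\psi)}=\int \dr\phi\; e^{-S(\phi)-\frac a2|\psi-\Pi_\ell\phi|^2}.
\end{equation}
For $\ell>0$ this is the block-spin transformation of \cite{BW,Bal}, and $\mu'$ is a theory on the lattice $\ell\ZZ^3$. For $\ell=0$ it is the Wilson--Polchinski effective theory at the length scale $a^{-1/2}$.\footnote{If $S=\frac12\la\phi,B\phi\ra+V$ and $C=(B+a)^{-1}$, then $S'=\frac12\la\psi,aBC\psi\ra+V_a(aC\psi)$, where $V_a$ is the effective interaction obtained by integrating out a fluctuation with propagator $C$.}
\item The BV pushforward
\begin{equation}\label{Pstar}
P_*\colon\Obs(\mu)\to\Obs(\mu'),\qquad P_*X=\EE\big[(\wedge^\bullet\Pi_\ell)X\,\big|\,\psi\big].
\end{equation}
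In degree zero it inserts the observable into the fiber integral \eqref{Seff} and divides by $e^{-S'}$.
\end{enumerate}

\begin{introthm}\!\!\!\footnote{Theorem \ref{thm: main} and Corollary \ref{cor: main}.}\label{A}
Let $\lambda>0$, $m^2\in\RR$ and $a>\max(0,m_c^2-m^2)$. There is $\ell_0>0$ such that, for $\ell=0$ and for every dyadic $\ell\le\ell_0$, the map $P_*$ is a homotopy equivalence, and in particular a quasi-isomorphism. The quasi-inverse and the homotopies are bounded operators on $L^2$ in each degree.
\end{introthm}

Thus, at every coupling and mass, the BV complex of the continuum theory is homotopy equivalent to that of a lattice theory. For $m^2\ge m_c^2$ every $a>0$ is allowed. So the whole Wilson--Polchinski trajectory of the critical theory consists of equivalent theories.

There can be no formal argument for Theorem \ref{A}, since the analogous statement for the pushforward to a point detects the phase transition.

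\begin{introthm}\!\!\!\footnote{Theorem \ref{thm: transition}.}\label{B}
The full BV integral $\EE_\mu\colon\Obs(\mu)\to\RR$ is a quasi-isomorphism if and only if $m^2>m_c^2$. In that case it is a homotopy equivalence.
\end{introthm}

\textbf{The renormalized differential.}
For a constant vector field $X$, the expression $QX$ contains the renormalized cube $\phi^3$, which in three dimensions is not a random variable, cf.\ \cite{ALZ,GH}. So it is not evident that $\Obs(\mu)$ has many elements of negative degree. It does.

\begin{introthm}\!\!\!\footnote{Theorem \ref{thm: dense}.}\label{C}
For all $\lambda>0$ and $m^2\in\RR$, the operator $Q$ is closed and densely defined in every degree.
\end{introthm}

Two consequences are given in Corollary \ref{cor: dynamics}. Above the critical mass, the Witten Laplacian of $\mu$ has a spectral gap in every degree. At every mass, $P_*$ preserves the integrated autocorrelation times of stochastic quantization, up to constants.

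\textbf{Scope.}
The theories in this paper are scalar: they have antifields but no ghosts. We prove nothing about large blocks, or about $0<a\le m_c^2-m^2$. Our operator bounds depend on the degree.

\subsection{A random deformation retraction}
In \cite{CM} the lifting map and the chain homotopy are expressed through a topological quantum mechanics, whose evolution operator is expanded in a perturbation series. We replace that operator by the average of pullbacks along random maps $F_r$ of the space of fields. The map $F_r$ first blurs the field to the scale $r^{-1/2}$. It then rebuilds the finer scales by running the renormalization group backward, as a stochastic differential equation. The family $F_r$ joins a map depending only on $\psi$ to the identity, so Cartan's formula gives a chain homotopy.

In field theory the velocity $\partial_rF_r$ has infinite length. However, before the finer scales are rebuilt, it is a conditionally centered random vector whose covariance is bounded \emph{as an operator}. Contraction with such a vector is bounded on $L^2$ forms. This gives the following general statement, which assumes neither convexity nor smallness.

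\begin{introthm}\!\!\!\footnote{Theorem \ref{thm: finite}.}\label{D}
Let $\rho$ be a probability measure on $\RR^n$ with all exponential moments, let $\Pi$ be an orthogonal projection, and let $a>0$. Put $M_r=\max(a,r)\Pi+r(1-\Pi)$. Suppose that the covariance of the normalized measure $e^{\la y,x\ra-\frac12\la x,M_rx\ra}\rho(\dr x)$ is at most $\gamma_r$ for all $y$, where $\gamma$ is bounded and
\[
A=\exp\int_0^\infty\Big(\gamma_r-\frac1{1+r}\Big)_+\dr r<\infty .
\]
Then the BV pushforward to $\psi=\Pi x+a^{-1/2}\zeta$ is a homotopy equivalence, with bounds depending only on $a$, $A$ and the degree, and not on $n$.
\end{introthm}

Two further steps lead to Theorem \ref{A}. First, we prove the covariance bound for block averages of the lattice field. These are not ferromagnetic, so correlation inequalities do not apply to them directly. Second, a cocycle of $\mu$ has no evident approximation by cocycles of the cutoff theories. We therefore apply the cutoff homotopies to test forms, and estimate the result in the norm of the limiting measure.

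\subsection{Plan of the paper}
Sections \ref{sec: phi4} and \ref{sec: localization} recall the results that we use. Section \ref{sec: BV} defines the BV complex of a measure. Section \ref{sec: finite} constructs the retraction and proves Theorem \ref{D}. Section \ref{sec: cov} contains the covariance estimates. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec: main}, \ref{sec: transition} and \ref{sec: dense}.

\subsection{Comparison to literature}
For the formal finite-dimensional theorem see \cite{CM,DJP}. In renormalized perturbation theory, the complexes of observables at different scales are isomorphic \cite{Co,CG}. At finite $\hbar$, homological perturbation theory for polynomial observables was studied in \cite{JF}. That class is too small for our question: already for $S=x^2/2+x^4$ its degree zero cohomology is three-dimensional.

For Gaussian measures, the vanishing of $L^2$ cohomology is Shigekawa's theorem \cite{Shi}. Yang \cite{Ya} reproved it by Clark--Ocone formulae for forms, to which our homotopy is related.

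The covariance hypothesis of Theorem \ref{D} is a version of the multiscale Bakry--\'Emery criterion of Bauerschmidt and Bodineau \cite{BB,BBD}. The observation that such bounds make the reversed flow Lipschitz is taken from \cite{MS,She}. Poincar\'e constants along the Polchinski flow were studied in \cite{Se}.

The closest earlier work is that of Bauerschmidt and Dagallier \cite{BD}. They prove a log-Sobolev inequality for the lattice approximations of $\Phi^4_3$, uniformly in the cutoffs, whenever the susceptibility is bounded. This gives the degree zero part of the positive half of Theorem \ref{B}, and two of their propositions are our main inputs. Peroni and Weber \cite{PW} used their inequality to prove ergodicity on $\RR^3$ above the critical mass. Closability of the gradient on functions, for $\Phi^4_3$ on the torus, is due to Zhu and Zhu \cite{ZZ}. These results concern functions only. Theorems \ref{A} and \ref{C} hold in all degrees, in infinite volume, and also at and below the critical mass.

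\section{Reminder: the \texorpdfstring{$\Phi^4_3$}{Phi43} model}\label{sec: phi4}

We write $|\cdot|$ for the norm of $H=L^2(\RR^3)$ and of its exterior powers. For dyadic $\delta=2^{-n}\le1$, let $H_\delta\subset H$ consist of the functions constant on the cubes $\delta(z+[0,1)^3)$, $z\in\ZZ^3$. Let $\Pi_\delta$ be the orthogonal projection onto $H_\delta$, and $\Pi_\delta^\perp=1-\Pi_\delta$. Let $\D$ be the space of compactly supported elements of $\bigcup_\delta H_\delta$.

Fix dyadic $\varepsilon_k\to0$ and even integers $L_k\to\infty$. We view $\Lambda_k=[-L_k/2,L_k/2)^3$ also as a torus, and for a point $x$ of it, $|x|$ is the sup-distance to $0$. A \emph{lattice field} is an element of $H_{\varepsilon_k}$ supported in $\Lambda_k$. Let $\nabla_k^2$ be the periodic lattice Laplacian and $C_s=(-\nabla_k^2+1+s)^{-1}$. We identify convolution operators with their kernels. The regularized theory is
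\[
\mu_k(\dr\phi)\propto\exp\Big(-\int_{\Lambda_k}\tfrac12\phi(-\nabla_k^2\phi)+\tfrac\lambda4\phi^4+\tfrac12(m^2+c_k)\phi^2\Big)\dr\phi,
\]
with the counterterm $c_k=-3\lambda C_0(0)+6\lambda^2\|C_0\|_{L^3}^3$.

Throughout, we assume that the variables $\phi(f)=\la f,\phi\ra$, $f\in\D$, converge jointly in law under $\mu_k$, and we call the limit law $\mu$. Every sequence of cutoffs has such a subsequence, by the tightness theorem of \cite{GH}.\footnote{The conventions of \cite{GH} differ from these by a rescaling and a bounded shift of the mass. Since the two-point function is nonnegative, step functions and Schwartz functions approximate each other in the $L^2(\mu)$ norm of $\phi(f)$. The two classes of test functions therefore give the same theory and the same BV complex.}

Let $G_s(x)$ be the two-point function of $\mu_k$ with $m^2$ replaced by $m^2+s$. Put
\[
\chi_s^k=\|G_s\|_{L^1},\qquad\chi_s=\sup_k\chi^k_s,\qquad m_c^2=\inf\{m^2+s: s\in\RR,\ \chi_s<\infty\}.
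\]
So the critical mass is defined by the susceptibility along the chosen cutoffs. For the existence of the phase transition see \cite{FSS,CGW}.

For a measure $\rho$ on a Euclidean space and an operator $M\ge0$, we set
\[
\rho_{M,y}(\dr x)\propto e^{\la y,x\ra-\frac12\la x,Mx\ra}\rho(\dr x).
\]
We denote the barycenter of this probability measure by $b_M(y)$ and its covariance operator by $\Gamma_M(y)=Db_M(y)$. For $\rho=\mu_k$ and scalar $M=s$, we use the following known facts.
\begin{enumerate}
\item[(I1)] For every external field $y$, one has $0\le\Gamma_s(y)(x,x')\le G_s(x-x')$. The upper bound is the Ding--Song--Sun inequality \cite{DSS}, see \cite[Proposition 2.4]{BD}. In particular $\|\Gamma_s(y)\|\le\chi_s^k$.
\item[(I2)] One has $0\le-\partial_sG_s\le G_s*G_s$ pointwise, and $\EE\phi(f)^4\le3(\EE\phi(f)^2)^2$ for $f\ge0$. These are the Griffiths and Lebowitz inequalities \cite{SG,GJ}.
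\item[(I3)] One has $G_s\le(-\nabla_k^2)^{-1}$ as operators on fields of mean zero \cite{FSS}.
\item[(I4)] There are $s_0>0$ and an integrable function $\kappa$ on $[s_0,\infty)$, independent of $k$, with $\|G_s-C_s\|_{L^1}\le\kappa_s$. This is \cite[Proposition 4.1]{BD} with $t=1/s$; it rests on the skeleton inequalities of \cite{BFS}.
\end{enumerate}

We record some consequences. By (I4), $m_c^2<\infty$. If $a\ge0$ and $\chi_a<\infty$, we put $\kappa_s=\chi_a+1$ for $a\le s<s_0$, so that (I4) holds on $[a,\infty)$. In particular $\chi_s\le(1+s)^{-1}+\kappa_s$ there. Next,
\begin{equation}\label{small}
\lim_{s\to\infty}\sup_k\,s\|G_s-C_s\|_{L^1}=0 .
\end{equation}
Indeed, for fixed $\eta>0$, each of the intervals $[(1-\eta)s,s]$ and $[s,(1+\eta)s]$ contains a point where $\kappa=o(1/s)$. The kernel $G_s$ is monotone in $s$, and $C_s$ varies by $O(\eta/s)$ in $L^1$ over these intervals.

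By the fourth moment bound in (I2) and the Paley--Zygmund inequality, tightness of $\phi(f)$ implies that its fourth moments are bounded in $k$. Hence second moments converge.

Finally, for fixed $k$ the action is a bounded perturbation of a uniformly convex function. By the Brascamp--Lieb and Holley--Stroock inequalities, $\Gamma_M(y)$ is then bounded over all $M\ge0$ and all $y$, by a constant depending on $k$.

Unless stated otherwise, constants $C$ are independent of $k$ and $y$.

\section{Reminder: stochastic localization}\label{sec: localization}

We use Eldan's process \cite{El} in the filtering form of \cite{EM}. See \cite{BBD} for its equivalence with the Polchinski flow.

Let $\rho$ be a probability measure with all exponential moments on a finite-dimensional Euclidean space. Let $M_r\ge0$ be a continuous, piecewise linear, nondecreasing family of operators with $\Gamma_{M_r}(y)$ bounded, and write $b_r=b_{M_r}$. Let $(x,Y_0)$ be random, such that the conditional law of $x$ given $Y_0$ is $\rho_{M_0,Y_0}$. This holds in two cases of interest:
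\begin{itemize}
\item $Y_0=y$ is deterministic and $x\sim\rho_{M_0,y}$;
\item $x\sim\rho$ and $Y_0-M_0x$ is an independent centered Gaussian of covariance $M_0$.
\end{itemize}
Let $N_r$ be a continuous centered Gaussian process with independent increments and covariance $M_r-M_0$, independent of $(x,Y_0)$. Set
\begin{equation}\label{Y}
Y_r=Y_0+(M_r-M_0)x+N_r,\qquad \Y_r=\sigma(Y_u:u\le r).
\end{equation}

\begin{lem}\label{lem: filter}
\begin{enumerate}[(i)]
\item The law of $x$ given $\Y_r$ is $\rho_{M_r,Y_r}$.
\item Let $W_r=Y_r-Y_0-\int_0^r\dot M_u\EE[x|\Y_u]\,\dr u$. The increments of $W$ after time $r$ are independent of $\Y_r$ and have the same law as those of $N$.
\item The process $b_r(Y_r)$ is a martingale. With $\Gamma=\Gamma_{M_r}(Y_r)$, one has
\begin{equation}\label{riccati}
\frac{\dr}{\dr r}\EE\big[b_r(Y_r)^{\otimes2}\big]=-\frac{\dr}{\dr r}\EE\,\Gamma=\EE\big[\Gamma\dot M_r\Gamma\big].
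\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) is Bayes' formula. For (ii), $W$ is a continuous $\Y$-martingale with quadratic variation $M_r-M_0$, so L\'evy's theorem applies. By (i), $b_r(Y_r)=\EE[x|\Y_r]$ is a martingale, and by It\^o's formula its differential is $\Gamma\,\dr W$. Since $\EE[b_r(Y_r)^{\otimes2}]+\EE\Gamma=\EE x^{\otimes2}$, we get \eqref{riccati}.
\end{proof}

The proof of (ii) applies equally to countably many coordinates with finite second moments.

\section{The BV complex of a measure}\label{sec: BV}

A \emph{theory} consists of a real Hilbert space $H$, a dense subspace $\D$ of at most countable dimension, and the law $\mu$ of square-integrable random variables $\phi(f)$ depending linearly on $f\in\D$. For a finite-dimensional $E\subset\D$, the projection of $\phi$ to $E$ is a well-defined random vector.

A \emph{test form} is a smooth differential form on some such $E$, bounded together with each of its derivatives. A \emph{tame form} is a continuous form on $E$ with continuous distributional differential, both of at most linear growth. We identify a form with its pullbacks to larger subspaces. A tame $p$-form defines an element of $L^2(\mu;\wedge^pH)$, and test forms are dense in this space. Its norm and inner product are written $\|\cdot\|$ and $(\cdot,\cdot)$.

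\begin{defn}\label{def: Obs}
Put $\Obs^0(\mu)=L^2(\mu)$. For $p\ge1$, let $\Obs^{-p}(\mu)$ be the set of $X\in L^2(\mu;\wedge^pH)$ for which there is $QX\in L^2(\mu;\wedge^{p-1}H)$ with
\begin{equation}\label{defQ}
(QX,\alpha)=(X,\dr\alpha)\quad\text{for all test $(p-1)$-forms }\alpha.
\end{equation}
\end{defn}

The operator $Q$ is closed, and $\dr^2=0$ gives $Q^2=0$. By mollification, cutoff and dominated convergence, \eqref{defQ} extends to tame forms.

All chain maps and homotopies below are bounded on $L^2$ in each degree and preserve the domain of $Q$. A \emph{deformation retraction} consists of chain maps $i,p$ and a homotopy $K$ with
\[
pi=\id,\qquad QK+KQ=\id-ip.
\]
We do not impose the side conditions of \cite{CM}.

Consider a theory $(\phi_1,\phi_2)$ on $H_1\oplus H_2$, with $\D=\D_1\oplus\D_2$, and let $\pi$ be the projection to $H_2$. The fiber BV integral is
\[
\pi_*X=\EE[(\wedge^\bullet\pi)X\,|\,\phi_2].
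\]
It sets the antifields of $\phi_1$ to zero and integrates over $\phi_1$. It is adjoint to the pullback $\pi^*$ of forms, and hence is a chain map.

\subsection{Retractions from homotopies of forms}

\begin{lem}\label{lem: dual}
Let $n$ run along a filter. Suppose that for each test $p$-form $\alpha$ on $H_1\oplus H_2$ there are, eventually in $n$, tame forms $\tau_n\alpha$, $h_n\alpha$ on $H_1\oplus H_2$ and $\sigma_n\alpha$ on $H_2$, linear in $\alpha$, such that
\begin{equation}\label{homotopy}
\tau_n-\pi^*\sigma_n=\dr h_n+h_n\dr,\qquad \dr\sigma_n=\sigma_n\dr,\qquad\sigma_n\pi^*=\id .
\end{equation}
Suppose also that $\tau_n\alpha\to\alpha$ in $L^2$, and that
\[
\limsup_n\|\sigma_n\alpha\|\le c_p\|\alpha\|,\qquad\limsup_n\|h_n\alpha\|\le c'_p\|\alpha\|.
\]
Then $\pi_*$ is part of a deformation retraction $(i,\pi_*,K)$. The components of $i$ and $K$ with values in degree $-p$ have norms at most $c_p$ and $c_p'$.
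\end{lem}

\begin{proof}
Let $\sigma\alpha$ and $h\alpha$ be the weak limits along an ultrafilter refining the filter. The maps $\sigma$ and $h$ extend to bounded operators on $L^2$. Put $i=\sigma^*$ and $K=h^*$.

From $\sigma\pi^*=\id$ we get $\pi_*i=\id$. For $Z$ in the BV complex of $\phi_2$,
\[
(iZ,\dr\alpha)=\lim(Z,\dr\sigma_n\alpha)=\lim(QZ,\sigma_n\alpha)=(iQZ,\alpha),
\]
so $i$ is a chain map. Now let $X$ be in the domain of $Q$. Apply the first identity of \eqref{homotopy} to $\alpha$, pair with $X$, use \eqref{defQ}, and pass to the limit:
\[
(X-i\pi_*X-KQX,\alpha)=(KX,\dr\alpha).
\]
This says that $KX$ is in the domain of $Q$ and that $QKX=X-i\pi_*X-KQX$.
\end{proof}

The bounds will come from the following observation.

\begin{lem}\label{lem: contraction}
Let $\Y$ be a $\sigma$-algebra, $\eta$ a $\Y$-measurable element of $\wedge^pE$, and $v$ a random vector in $E$ with $\EE[v\otimes v|\Y]\le c\cdot\id$. Then $\EE|\iota_v\eta|^2\le cp\,\EE|\eta|^2$.
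\end{lem}

\begin{proof}
The quadratic form $v\mapsto|\iota_v\eta|^2$ is nonnegative and has trace $p|\eta|^2$.
\end{proof}

\subsection{The auxiliary field}
Let $\Pi$ be an orthogonal projection of $H$ preserving $\D$, and put $H'=\Pi H$. Let $\psi=\Pi\phi+a^{-1/2}\zeta$, with $\zeta$ an independent white noise on $H'$. Denote by $\wh\mu$ the law of $(\phi,\psi)$ and by $\mu'$ the law of $\psi$. The action of $\wh\mu$ is the exponent in \eqref{Seff}. The map \eqref{Pstar} factors as
\begin{equation}\label{factor}
P_*\colon\Obs(\mu)\xrightarrow{\ j\ }\Obs(\wh\mu)\xrightarrow{\ \pi_*\ }\Obs(\mu'),
\end{equation}
where $\pi$ is the projection to $\psi$, and $j$ applies the exterior powers of $f\mapsto(f,\Pi f)$.

\begin{lem}\label{lem: aux}
The map $j$ is a homotopy equivalence, with bounds depending only on $a$ and the degree.
\end{lem}

\begin{proof}
The linear change of variables from $(\phi,\psi)$ to $(\phi,\zeta)$ induces an isomorphism of complexes. It turns $j$ into the inclusion of polyvector fields that do not involve $\zeta$. Let $\zeta'$ be an independent copy of $\zeta$, and use the Maurey--Pisier rotation
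\[
F_t(\phi,\zeta)=(\phi,\ \zeta\sin t+\zeta'\cos t),\qquad0\le t\le\pi/2.
\]
For a test form $\alpha$, put $\sigma\alpha=\EE_{\zeta'}F_0^*\alpha$ and $h\alpha=\int\EE_{\zeta'}F_t^*\iota_{\partial_tF_t}\alpha\,\dr t$. Only finitely many coordinates are involved. Cartan's formula gives \eqref{homotopy} for the projection to $\phi$, with $\tau=\id$.

The variable $F_t$ has the law of $(\phi,\zeta)$. The velocity $\zeta\cos t-\zeta'\sin t$ is a white noise independent of $F_t$. So Lemma \ref{lem: contraction} gives $\|h\alpha\|\le\frac\pi2\sqrt p\,\|\alpha\|$. Also $\|\sigma\alpha\|\le\|\alpha\|$. Lemma \ref{lem: dual} applies, and $\sigma^*$ is the inclusion.
\end{proof}

From now on we also allow $a=0$, with the convention that then $\Pi=0$ and $H'=0$. In this case $\wh\mu=\mu$, and $\pi_*$ is the full BV integral.

\section{Deformation retraction in finite dimension}\label{sec: finite}

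Let $\rho$ be a probability measure with all exponential moments on a finite-dimensional Euclidean space $E$. Let $\Pi$ be an orthogonal projection with image $E'$, and put
\begin{equation}\label{M}
M_r=\max(a,r)\Pi+r(1-\Pi).
\end{equation}
So $\dot M_r$ is an orthogonal projection. Let $\gamma_r\ge\sup_y\|\Gamma_{M_r}(y)\|$ be a bounded function. Fix $T\ge a$ and a constant $A$ with
\begin{equation}\label{Abound}
\int_0^T\Big(\gamma_r-\frac1{1+r}\Big)_+\dr r\le\log A .
\end{equation}

\subsection{The random maps}
Fix a path of $N$. Let $\Phi_{r,s}(y)=Z_s$ be the solution of
\begin{equation}\label{flow}
Z_s=y+\int_r^s\dot M_ub_u(Z_u)\,\dr u+N_s-N_r .
\end{equation}
The drift is smooth and globally Lipschitz, so $\Phi_{r,s}$ is smooth, with $\|D\Phi_{r,s}\|\le\exp\int_r^s\gamma$. Regard $Y_r$ in \eqref{Y}, with $Y_0=a\psi$, as an affine function of $(x,\psi)\in E\oplus E'$. Define maps of $E\oplus E'$ by
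\[
U_r(x,\psi)=\Big(\frac{Y_r}{1+r},\psi\Big),\qquad
V_r(z,\psi)=\Big(\frac{\Phi_{r,T}((1+r)z)}{1+T},\psi\Big),\qquad F_r=V_r\circ U_r .
\]
From $0\le M_r-M_0\le r$ and \eqref{Abound} we get
\begin{equation}\label{lip}
\|DU_r\|\le1+a,\qquad\|DV_r\|\le A .
\end{equation}
The map $F_0(x,\psi)=(\Sigma(\psi),\psi)$ does not depend on $x$. At the other end,
\begin{equation}\label{FT}
F_T(x,\psi)=U_T(x,\psi)=\Big(\frac{(T-a\Pi)x+a\psi+N_T}{1+T},\ \psi\Big).
\end{equation}

The maps $U_r$ and $V_r$ use the same path $N$. For this reason $F_r$ is piecewise $C^1$ in $r$, although they are not:
\begin{equation}\label{velocity}
\partial_rF_r=DV_r(U_r)\,v_r,\qquad v_r=\Big(\frac{\dot M_r(x-b_r(Y_r))}{1+r},\ 0\Big).
\end{equation}
To see this, note that $Z_s-N_s$ solves the ordinary differential equation with vector field $f_s(z)=\dot M_sb_s(z+N_s)$. Its flow $\Psi$ satisfies $\partial_r\Psi_{r,T}=-D\Psi_{r,T}\,f_r$. We have $\Phi_{r,T}(Y_r)=\Psi_{r,T}(Y_r-N_r)+N_T$ and $\partial_r(Y_r-N_r)=\dot M_rx$, so the chain rule gives \eqref{velocity}.

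For a test form $\alpha$, put $\eta_r=\EE_NV_r^*\alpha$ and
\begin{equation}\label{operators}
\begin{gathered}
\tau\alpha=\EE_NF_T^*\alpha,\qquad\sigma\alpha=\EE_N(\Sigma,\id)^*\alpha,\\
h\alpha=\int_0^T\EE_N\big[(DU_r)^*\,\iota_{v_r}\eta_r(U_r)\big]\dr r .
\end{gathered}
\end{equation}

\begin{prop}\label{prop: cartan}
The forms \eqref{operators} are tame and satisfy \eqref{homotopy}.
\end{prop}

\begin{proof}
For each path $N$, Cartan's formula reads $F_T^*\alpha-F_0^*\alpha=\dr h^N\alpha+h^N\dr\alpha$. By \eqref{velocity},
\[
h^N\alpha=\int_0^T(DU_r)^*\iota_{v_r}(V_r^*\alpha)(U_r)\,\dr r .
\]
By \eqref{lip}, the form $h^N\alpha$ and all terms of Cartan's formula are bounded by a constant times $1+|x|+|\psi|+\sup_r|N_r|$. So we can average over $N$, and the averages are tame.

The map $V_r$ depends only on the increments of $N$ after time $r$, whereas $U_r$ and $v_r$ depend only on $N_r$. Hence $\EE_Nh^N=h$. The last two identities in \eqref{homotopy} hold because $(\Sigma,\id)$ is a section of $\pi$.
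\end{proof}

\subsection{Bounds independent of the dimension}
Put
\begin{equation}\label{constants}
c_p=\big((1+a)A\big)^p,\qquad c_p'=\sqrt p\,\big(2+\sqrt{\log A}\big)c_p .
\end{equation}

\begin{thm}\label{thm: finite}
Let $x\sim\rho$ and $\psi=\Pi x+a^{-1/2}\zeta$. If \eqref{Abound} holds for all $T$, then $\pi_*$ is part of a deformation retraction with the bounds \eqref{constants}.
\end{thm}

With Lemma \ref{lem: aux}, this proves Theorem \ref{D}.

\begin{proof}
Let $\alpha$ be a test $p$-form, and write $\|\alpha\|_T^2=\EE|\alpha(F_T)|^2$. By Lemma \ref{lem: filter}(ii), after time $r$ the process $Y$ solves \eqref{flow} with $W$ in place of $N$. So $\eta_r(U_r)$ can be computed using $W$, as a conditional expectation given $\Y_r$. By \eqref{lip} and Jensen's inequality,
\begin{equation}\label{eta}
\EE|\eta_r(U_r)|^2\le A^{2p}\|\alpha\|_T^2 .
\end{equation}
Since $\pi^*\sigma\alpha=U_0^*\eta_0$, this gives $\|\sigma\alpha\|\le c_p\|\alpha\|_T$.

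The variable $\eta_r(U_r)$ is $\Y_r$-measurable. By Lemma \ref{lem: filter}(i), $\EE[v_r\otimes v_r|\Y_r]\le\gamma_r(1+r)^{-2}$. Lemma \ref{lem: contraction} now gives
\begin{equation}\label{hbound}
\|h\alpha\|\le\sqrt p\,c_p\|\alpha\|_T\int_0^T\frac{\sqrt{\gamma_r}}{1+r}\,\dr r\le c_p'\|\alpha\|_T .
\end{equation}
In the last step we used $\sqrt{\gamma_r}\le(1+r)^{-1/2}+(\gamma_r-\frac1{1+r})_+^{1/2}$ and the Cauchy--Schwarz inequality.

By \eqref{FT}, $\tau\alpha\to\alpha$ in $L^2$ and $\|\alpha\|_T\to\|\alpha\|$ as $T\to\infty$. Apply Lemma \ref{lem: dual}.
\end{proof}

\begin{expl}[Toy scalar field]
Take $E=\RR$, $S=x^2/2$ and $a=0$. Then $b_r(y)=y/(1+r)$ and $A=1$. In the limit $T\to\infty$, the variable $F_r(x)$ is Gaussian with mean $tx$ and variance $1-t^2$, where $t=r/(1+r)$. So $\EE_NF_r^*$ is the Ornstein--Uhlenbeck semigroup at time $-\log t$. This is the Euclidean version of the topological quantum mechanics of \cite{CM} for this model. For an interacting action the two constructions differ, since our drift $b_r$ follows the effective action through the scales.
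\end{expl}

\section{Covariance estimates for block averages}\label{sec: cov}

In this section $\Gamma_M$ refers to $\mu_k$. The goal is Proposition \ref{prop: blocks}, which verifies \eqref{Abound} for the law of $\Pi_\delta\phi$.

\subsection{Decay in space}

\begin{lem}\label{lem: decay}
For every $\bar\chi$ there are $\theta_0>0$ and $C$ such that $\int G_s(x)e^{\theta_0|x|}\dr x\le C$ for all $k$ and all $s\ge0$ with $\chi^k_s\le\bar\chi$.
\end{lem}

\begin{proof}
For $u\ge s$ we have $\chi_u^k\le(1+u)^{-1}+\bar\kappa_u$, where $\bar\kappa=\bar\chi$ below $s_0$ and $\bar\kappa=\kappa$ above it. Let $0<\theta\le1$ and $f(x)=\cosh(\theta|x_1|)$, where $|x_1|$ is the distance to $0$ on the circle. Then $f(x+x')+f(x-x')\le2f(x)f(x')$.

Put $g_u=\int G_u(f-1)$. Since $G_u$ is even, (I2) gives
\[
-\partial_ug_u\le(\chi^k_u+g_u)^2-(\chi_u^k)^2 .
\]
So $q_u=(1+u)^2g_u$ satisfies
\[
-\partial_uq_u\le2\bar\kappa_uq_u+(1+u)^{-2}q_u^2 .
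\]
For fixed $k$, rescaling $\phi$ by $u^{-1/2}$ shows that $G_u=u^{-1}+u^{-2}(\nabla_k^2-m^2-c_k)+O(u^{-3})$ as $u\to\infty$. Hence $q_u\to\nabla_k^2f(0)\le2\theta^2$.

Choose $\theta$ with $2\theta^2\exp(1+2\int_0^\infty\bar\kappa)<1$. Gronwall's inequality, applied backward from $u=\infty$, shows that $q_u$ never reaches $1$ on $[s,\infty)$. Finally, $e^{\theta|x|}\le2\sum_i\cosh(\theta|x_i|)$.
\end{proof}

For the rest of this section, fix $a\ge0$ with $\chi_a<\infty$. Let $w_\theta(x)=e^{-\theta|\lfloor x\rfloor|}$. This weight is constant on unit cubes, so it commutes with every $\Pi_\delta$. Put $\|B\|_\theta=\|w_\theta Bw_\theta^{-1}\|$. On the torus, $|w_\theta(x)/w_\theta(x')-1|\le e^{\theta(|x-x'|+1)}-1$. So (I1), Lemma \ref{lem: decay} and the Schur test give
\begin{equation}\label{weight}
\|w_\theta\Gamma_s(y)w_\theta^{-1}-\Gamma_s(y)\|\le C\theta\qquad(s\ge a,\ 0\le\theta\le\theta_0).
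\end{equation}

\subsection{Decay in frequency}
A pointwise bound on a kernel does not make the operator small on oscillating functions. At one scale, (I1) gains only a constant factor. The next proof accumulates this gain over all scales.

\begin{lem}\label{lem: UV}
The quantity $\omega(\delta)=\sup\|\Pi_\delta^\perp\Gamma_s(y)\Pi_\delta^\perp\|$ tends to $0$ as $\delta\to0$. Here the supremum is over $s\ge a$, all $y$, and all $k$ with $\varepsilon_k\le\delta$.
\end{lem}

\begin{proof}
By (I1), the kernel of $\Gamma_r-\frac12G_r$ is bounded in absolute value by $\frac12G_r$. Therefore $\Gamma_r\le\frac12(\chi^k_r+G_r)$ as operators. Let $\Theta$ be the spectral projection of $-\nabla_k^2$ onto $(R,\infty)$. For $a\le r\le R-1$, (I4) gives
\[
\Gamma_r\le B_r:=\beta_r\big(1-\tfrac14\Theta\big),\qquad\beta_r=\frac1{1+r}+2\kappa_r .
\]
It follows that $\Gamma_rB_r^{-1}\Gamma_r\le\Gamma_r$, where $B_r^{-1}=\beta_r^{-1}(1+\frac13\Theta)$. For a unit vector $g=\Theta g$ we have $|\Theta\Gamma_rg|\ge\la g,\Gamma_rg\ra$, and so
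\[
|\Gamma_rg|^2\le\beta_r\la g,\Gamma_rg\ra-\tfrac13\la g,\Gamma_rg\ra^2 .
\]

Run the process \eqref{Y} with $M_r=r$, starting at time $s$ from $y$. Put $u_r=\EE\la g,\Gamma_r(Y_r)g\ra>0$. By \eqref{riccati} and Jensen's inequality, $-u_r'\le\beta_ru_r-u_r^2/3$. Equivalently, $(1/u)'\le\beta/u-1/3$. Integrating from $s$ to $R-1$, we obtain
\[
\frac1{u_s}\ge\frac13\int_s^{R-1}e^{-\int_s^r\beta}\,\dr r\ge\frac{1+s}{C}\log\frac R{1+s}.
\]
Thus $\|\Theta\Gamma_s(y)\Theta\|\le C/\log R$ if $1+s\le\sqrt R$. For larger $s$ this norm is at most $\chi_{\sqrt R-1}$, which tends to $0$ by \eqref{small}.

The discrete Poincar\'e inequality on cubes gives $\|\Pi_\delta^\perp(1-\Theta)\|^2\le C\delta^2R$. Hence
\[
\|\Gamma_s^{1/2}\Pi_\delta^\perp\|\le\|\Gamma_s^{1/2}\Theta\|+C\delta\sqrt{\chi_aR},
\]
and it remains to take $R=1/\delta$.
\end{proof}

\subsection{Removing part of the mass}

\begin{lem}\label{lem: remove}
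Let $0\le B\le s$ be an operator and $\theta\ge0$. Suppose that, for all $y$, the operator $\Gamma=\Gamma_s(y)$ satisfies
\[
\|\Gamma\|_\theta\le n_0,\qquad\max\big(\|B^{1/2}\Gamma\|_\theta,\|\Gamma B^{1/2}\|_\theta\big)\le n_1,\qquad\|B^{1/2}\Gamma B^{1/2}\|_\theta\le\tfrac12 .
\]
Then $\|\Gamma_{s-B}(y)\|_\theta\le n_0+2n_1^2$ for all $y$.
\end{lem}

\begin{proof}
For $0\le t\le1$, let $n_0(t),n_1(t),n_2(t)$ be the suprema over $y$ of these three quantities for $\Gamma_{s-tB}(y)$. They are bounded for fixed $k$. Formula \eqref{riccati} with $\dot M=B$ gives
\[
n_2(t)\le\tfrac12+\int_0^tn_2^2,\qquad n_1(t)\le n_1+\int_0^tn_2(u)n_1(u)\,\dr u,\qquad n_0(1)\le n_0+\int_0^1n_1(u)^2\dr u .
\]
The first inequality implies $n_2(t)\le1/(2-t)$. The second then implies $n_1(t)\le2n_1/(2-t)$, and the third gives the claim.
\end{proof}

Fix a dyadic $\ell_0$ with $a\,\omega(\ell_0)\le\frac14$. If $a>0$, let $\Pi=\Pi_\ell$, with $\ell=0$ or with $\ell\le\ell_0$ dyadic. If $a=0$, let $\Pi=0$. For dyadic $\delta\ge\varepsilon_k$, let $E_k$ be the space of elements of $H_\delta$ supported in $\Lambda_k$, and let $\rho_k$ be the law of $\Pi_\delta\phi\in E_k$ under $\mu_k$. The projection $\Pi$ preserves $E_k$. Denote by $b_r^k$ the barycenter map of $\rho_k$ for the family \eqref{M}.

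\begin{prop}\label{prop: blocks}
There is $A<\infty$ with the following property. For every $T\ge\max(a,1)$ there are $\delta_T,\theta_T>0$, a constant $C_T$, and a bounded function $\gamma$ satisfying \eqref{Abound}, such that
\[
\|Db_r^k(y)\|\le\gamma_r,\qquad\|Db_r^k(y)\|_\theta\le C_T
\]
whenever $\varepsilon_k\le\delta\le\delta_T$, $0\le r\le T$, $0\le\theta\le\theta_T$ and $y\in E_k$.
\end{prop}

\begin{proof}
Choose $\delta_T$ with $T^2\omega(\delta_T)\le\frac14$, and with $\delta_T\le\ell$ if $\ell>0$. Note that $\omega$ is monotone. Put $s=\max(a,r)$ and $B=s-M_r\Pi_\delta$, an operator on lattice fields. Then $Db_r^k=\Pi_\delta\Gamma_{s-B}\Pi_\delta$.

If $r<a$ and $\ell>0$, then $0\le B\le a\Pi_\ell^\perp$. In all other cases $B=s\Pi_\delta^\perp$. So the number $n_2=\sup_y\|B^{1/2}\Gamma_sB^{1/2}\|$ is always at most $\frac14$, and it is at most $\frac1{4T}$ for $r\ge a$. Since $\|B^{1/2}\Gamma_s\|^2\le\chi_sn_2$, Lemma \ref{lem: remove} with $\theta=0$ allows us to take
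\[
\gamma_r=2\chi_a\quad(r<a),\qquad\gamma_r=\chi_r+\chi_a/T\quad(a\le r\le T).
\]
This satisfies \eqref{Abound} with $\log A=(2a+1)\chi_a+\int_a^\infty\kappa$.

The operator $B$ commutes with $w_\theta$. By \eqref{weight}, $\|B^{1/2}\Gamma_sB^{1/2}\|_\theta\le\frac14+CT\theta$, which is at most $\frac12$ for small $\theta$. Lemma \ref{lem: remove} gives the weighted bound.
\end{proof}

\section{Deformation retraction for the \texorpdfstring{$\Phi^4_3$}{Phi43} model}\label{sec: main}

\begin{thm}\label{thm: main}
Let $a\ge0$ and $m^2+a>m_c^2$, and let $\Pi$ and $A$ be as in Proposition \ref{prop: blocks}. Then $\pi_*\colon\Obs(\wh\mu)\to\Obs(\mu')$ is part of a deformation retraction with the bounds \eqref{constants}.
\end{thm}

Together with \eqref{factor} and Lemma \ref{lem: aux}, this gives Theorem \ref{A}:

\begin{cor}\label{cor: main}
Under the same assumptions, $P_*$ is a homotopy equivalence.
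\end{cor}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For each $T$ choose a dyadic $\delta\le\min(\delta_T,1/T)$. A given test $p$-form $\alpha$ of $\wh\mu$ is a form on $E_k\oplus\Pi E_k$ once $T$, and then $k$, is large. Define $\tau\alpha$, $\sigma^k\alpha$, $h^k\alpha$ and $\eta^k_r$ by \eqref{operators} for the measure $\rho_k$. By Proposition \ref{prop: cartan}, the identities \eqref{homotopy} hold exactly. They are identities of forms on a finite-dimensional space, so we may evaluate them on fields distributed according to $\wh\mu$.

All norms are now taken with respect to $\wh\mu$. By \eqref{FT}, the form $\tau\alpha$ and the number $\|\alpha\|_T$ do not depend on $k$. They converge to $\alpha$ and $\|\alpha\|$ as $T\to\infty$. We apply Lemma \ref{lem: dual} to the iterated limit, first $k\to\infty$ and then $T\to\infty$. It remains to prove, for fixed $T$, that
\begin{equation}\label{goal}
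\limsup_k\|\sigma^k\alpha\|\le c_p\|\alpha\|_T,\qquad\limsup_k\|h^k\alpha\|\le c_p'\|\alpha\|_T .
\end{equation}

Constants may now depend on $T$ and $\alpha$. Put $w=w_{\theta_T}$, and let $H_w$ be the separable Hilbert space of functions $y$, constant on $\delta$-cubes, with $|wy|<\infty$. Let $(\phi,\psi)\sim\wh\mu$. Put $x=\Pi_\delta\phi$ and $Y_0=a\Pi_\delta\psi$, and define $Y_r$, $\Y_r$ by \eqref{Y} on the infinite lattice. Their coordinates have uniformly bounded second moments, so $x$ and $Y_r$ are square-integrable in $H_w$. Write $\bar x_r=\EE[x|\Y_r]$. Let $1_k$ be the restriction to $\Lambda_k$, and extend $b_r^k$ to $H_w$ by $b_r^k(y)=b_r^k(1_ky)$.

\textbf{Step 1: the limiting drift.}
We claim that, for each $r\le T$ and each $f\in\D\cap H_\delta$,
\begin{equation}\label{step1}
\EE\big[\la f,x-\bar x_r\ra^2\,\big|\,\Y_r\big]\le\gamma_r|f|^2,\qquad\EE\big|w(b_r^k(Y_r)-\bar x_r)\big|^2\to0 .
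\end{equation}

By Proposition \ref{prop: blocks}, the functions $g_k=\la f,b_r^k(\cdot)\ra$ are uniformly Lipschitz on $H_w$. They vanish at $0$, by the symmetry $\phi\mapsto-\phi$. So every subsequence has a further subsequence that converges uniformly on compact sets to some function $g$.

Let $(x^k,Y^k)$ be the process of Section \ref{sec: finite} for $\rho_k$, extended by zero. It converges to $(x,Y)$ in finite-dimensional distributions. Its coordinates have uniformly bounded second moments, by translation invariance, so $Y^k_r$ is tight in $H_w$. Let $\vartheta\ge0$ be a bounded continuous function of finitely many coordinates of the path at finitely many times $u\le r$. Lemma \ref{lem: filter}(i) gives
\[
\EE\big[(\la f,x^k\ra-g_k(Y^k_r))\,\vartheta(Y^k)\big]=0,
\]
\[
\EE\big[(\la f,x^k\ra-g_k(Y_r^k))^2\,\vartheta(Y^k)\big]\le\gamma_r|f|^2\,\EE\vartheta(Y^k).
\]
Along the subsequence, the integrands converge in law to the corresponding expressions in $x$, $g$ and $Y$. The first relation passes to the limit by uniform integrability, and the second by Fatou's lemma. Hence $g(Y_r)=\la f,\bar x_r\ra$, and the first part of \eqref{step1} holds.

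The limit $g(Y_r)$ does not depend on the subsequence, and $|g_k(Y_r)|\le C|wY_r|$. So $b_r^k(Y_r)\to\bar x_r$ in $L^2$ in each coordinate. Proposition \ref{prop: blocks} with $\theta=\theta_T/2$ gives $|w^{1/2}b_r^k(Y_r)|\le C|w^{1/2}Y_r|$. This controls the spatial tails uniformly in $k$ and proves the second part of \eqref{step1}. The expectations there are bounded uniformly in $k$ and $r$.

\textbf{Step 2: the limiting flow.}
Define $W$ from $Y$ as in Lemma \ref{lem: filter}(ii). Let $Z^k_s$, $s\ge r$, solve \eqref{flow} with the drift $b^k$, the noise $1_kW$ and the initial value $1_kY_r$. Then
\[
1_kY_s-Z_s^k=\int_r^s\dot M_u\Big(1_k\big(\bar x_u-b_u^k(Y_u)\big)+b_u^k(1_kY_u)-b_u^k(Z_u^k)\Big)\dr u .
\]
The operator $\dot M_u$ commutes with $w$. The weighted Lipschitz bound, Gronwall's inequality and \eqref{step1} give $\EE|w(1_kY_T-Z_T^k)|^2\to0$.

The increments of $W$ after time $r$ are independent of $\Y_r$ and distributed as those of $N$. So $\eta_r^k(U_r)$ can be computed using $W$, as in \eqref{eta}. Since $\alpha$ is bounded, continuous, and depends on finitely many coordinates, we obtain
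\begin{equation}\label{step2}
\EE|\eta_r^k(U_r)|^2\le A^{2p}\,\EE\Big|\alpha\Big(\frac{Z_T^k}{1+T},\psi\Big)\Big|^2\longrightarrow A^{2p}\|\alpha\|_T^2 .
\end{equation}
The case $r=0$ is the first inequality of \eqref{goal}.

\textbf{Step 3: the homotopy.}
Split the velocity \eqref{velocity} as $v'+v''$, where
\[
v'=\frac{1_k\dot M_r(x-\bar x_r)}{1+r},\qquad v''=\frac{1_k\dot M_r(\bar x_r-b_r^k(Y_r))}{1+r}.
\]
By \eqref{step1}, \eqref{step2} and Lemma \ref{lem: contraction},
\[
\limsup_k\EE|\iota_{v'}\eta_r^k(U_r)|^2\le\frac{p\gamma_r}{(1+r)^2}A^{2p}\|\alpha\|_T^2 .
\]

For $v''$ we use the weight. The form $\alpha$ involves the fields only in a bounded region, so $|\iota_u\alpha|\le C|wu|$ for $u\in E_k$. Proposition \ref{prop: blocks} and Gronwall's inequality give $\|D\Phi_{r,T}\|_{\theta_T}\le C$. Since $\iota_uV_r^*\alpha=(DV_r)^*\iota_{DV_ru}\alpha(V_r)$, it follows that $|\iota_{v''}\eta_r^k|\le C|wv''|$. This tends to $0$ in $L^2$, by \eqref{step1}.

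Both contributions are bounded uniformly in $k$ and $r$. Integrating over $r$ as in \eqref{hbound} gives the second inequality of \eqref{goal}.
\end{proof}

\section{The full BV integral and the phase transition}\label{sec: transition}

\begin{thm}\label{thm: transition}
The following are equivalent.
\begin{enumerate}[(i)]
\item $m^2>m_c^2$.
\item The map $\EE_\mu\colon\Obs(\mu)\to\RR$ is a homotopy equivalence.
\item $H^0(\Obs(\mu))$ is one-dimensional.
\item There is $C$ with $\EE_\mu\phi(f)^2\le C|f|^2$ for all $f\in\D$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Theorem \ref{thm: main} with $a=0$, and (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(iv). The image of $Q$ in $L^2(\mu)$ is the space of functions of mean zero. Since $Q$ is closed, the open mapping theorem gives $\phi(f)=QX$ with $\|X\|\le C\|\phi(f)\|$. Then
\[
\|\phi(f)\|^2=(X,\dr\phi(f))\le C\|\phi(f)\|\,|f| .
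\]

(iv)$\Rightarrow$(i). By (I2), the function $s\mapsto1/\chi_s^k$ is $1$-Lipschitz. So the condition $\chi_s<\infty$ is open in $s$, and it suffices to show that $\chi_0<\infty$.

Suppose not, and fix $\bar\chi>0$. For infinitely many $k$ there is $s_k\ge0$ with $\chi^k_{s_k}=\bar\chi$. Let $f$ be the indicator function of a cube of integer side $R$. For such $k$, with $L_k$ large, (I2) and Lemma \ref{lem: decay} give
\[
\la f,G_0f\ra\ge\la f,G_{s_k}f\ra\ge|f|^2\int G_{s_k}(x)\Big(1-\frac{3|x|}R\Big)\dr x\ge|f|^2\Big(\bar\chi-\frac{C(\bar\chi)}R\Big).
\]
Let $k\to\infty$ and then $R\to\infty$. We find that $\bar\chi$ is at most the constant in (iv). This is absurd, since $\bar\chi$ was arbitrary.
\end{proof}

\section{The domain of the renormalized differential}\label{sec: dense}

So far we used only upper bounds on covariances. Density of the domain needs a lower bound: for a typical external field, (I1) must be almost an equality at small scales.

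Let $\bar\Gamma_r=\EE\,\Gamma_r(r\phi+\sqrt r\zeta)$, where $\phi\sim\mu_k$ and $\zeta$ is a white noise on lattice fields. This is a convolution operator, and its kernel satisfies $0\le\bar\Gamma_r\le G_r$.

\begin{lem}\label{lem: saturation}
$\lim_{r\to\infty}\limsup_k\,r\|C_r-\bar\Gamma_r\|_{L^1}=0$.
\end{lem}

\begin{proof}
Fix $a>0$ with $\chi_a<\infty$, and take $\Pi=\Pi_{\ell_0}$. Run the process of Section \ref{sec: finite} on the space of all lattice fields, with $\rho=\mu_k$. For $r\ge a$, the variable $Y_r$ has the law of $r\phi+\sqrt r\zeta$. For $r\le a$ and large $k$, Proposition \ref{prop: blocks} with $\delta=\varepsilon_k$ gives $\|\Gamma_{M_r}\|\le C$.

Let $f$ be the indicator function of a lattice cube of volume $V$. By \eqref{small}, $\chi_u\le C/u$ for $u\ge a$. By (I3) and Plancherel's formula,
\begin{equation}\label{Gf}
|G_uf|^2\le V^2L_k^{-3}\sum_q\min\big(\chi_u,C|q|^{-2}\big)^2\le CV^2u^{-1/2}\qquad(u\ge a),
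\end{equation}
where $q$ runs over the lattice momenta. We claim that
\begin{equation}\label{fb}
\EE\la f,b_s(Y_s)\ra^2\le CV^2s^{1/2}\qquad(s\ge a).
\end{equation}

By \eqref{riccati}, the left side is at most
\[
\EE\la f,b_0(Y_0)\ra^2+\int_0^s\sup_y|\Gamma_{M_u}(y)f|^2\dr u .
\]
For $u\ge a$ we have $|\Gamma_uf|\le|G_uf|$, by (I1). For $u<a$, formula \eqref{riccati} and Gronwall's inequality give $\sup_y|\Gamma_{M_u}f|\le C|G_af|$. So \eqref{Gf} bounds the integral.

The left side of \eqref{fb} is unchanged by lattice translations of $f$. We may therefore average the first term over these translations. By Young's inequality and $b_0(0)=0$, the average is at most
\[
V^2L_k^{-3}\,\EE|b_0(Y_0)|^2\le CV^2L_k^{-3}\,\EE|Y_0|^2\le CV^2,
\]
since $Y_0$ is a block-spin field with bounded second moments. This proves \eqref{fb}.

Now fix $R>1$ and $0<\eta<1$. For large $r$, put $s=\eta r$, and let the cube have side $Rr^{-1/2}+O(\varepsilon_k)$. By (I2), \eqref{riccati} and (I1),
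\[
\la f,G_sf\ra\le\la f,G_0f\ra\le\EE\la f,b_s(Y_s)\ra^2+\int_s^r|G_uf|^2\dr u+\la f,\bar\Gamma_rf\ra .
\]
We have $\int_s^rC_u^2\,\dr u=C_s-C_r$ as operators. By \eqref{small}, replacing $G$ by $C$ in the outer expressions costs $o(1/r)V$. Hence
\[
\frac rV\la f,(G_r-\bar\Gamma_r)f\ra\le CR^3\eta^{1/2}+o(1),
\]
where $k\to\infty$ first and then $r\to\infty$.

The kernel $G_r-\bar\Gamma_r$ is nonnegative. So the left side dominates a fixed multiple of $r$ times its integral over $|x|\le\frac12Rr^{-1/2}$. Outside this region we bound the kernel by $G_r$, and use \eqref{small} and $\int C_r(x)|x|^2\dr x\le Cr^{-2}$. We get
\[
\limsup_{r\to\infty}\limsup_k\,r\|G_r-\bar\Gamma_r\|_{L^1}\le CR^3\eta^{1/2}+CR^{-2}.
\]
Let $\eta\to0$ and then $R\to\infty$, and use \eqref{small} once more.
\end{proof}

\begin{thm}\label{thm: dense}
For every $p$, the space $\Obs^{-p}(\mu)$ is dense in $L^2(\mu;\wedge^pH)$.
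\end{thm}

\begin{proof}
For a test $0$-form $g$ one has $Q(gX)=gQX-\iota_{\dr g}X$. So it suffices to approximate a constant polyvector $e=e_1\wedge\dots\wedge e_p$, with orthonormal $e_i\in\D$.

Use Section \ref{sec: finite} on the space of all lattice fields, with $\rho=\mu_k$, $\Pi=1$ and $a$ large. Then $\Sigma(\psi)=\Phi_{a,T}(a\psi)/(1+T)$ has the law of $Y_T/(1+T)$, which tends to $\mu_k$ as $T\to\infty$. Its derivative $J=D\Sigma(\psi)$ satisfies
\[
\|J\|\le A_a:=\exp\int_a^\infty\kappa,
\]
and $A_a\to1$ as $a\to\infty$.

By Lemma \ref{lem: filter}, $\EE_N\Phi_{a,T}(y)=y+(T-a)b_a(y)$. Differentiating in $y$, we find that $\EE J\to a\bar\Gamma_a$ as $T\to\infty$. Take the limits in the order $T$, $k$, $a$. Since $aC_a$ is an approximate identity, Lemma \ref{lem: saturation} gives $\EE\la e_i,Je_i\ra\to1$. Therefore
\[
\EE|Je_i-e_i|^2\le A_a^2+1-2\,\EE\la e_i,Je_i\ra\to0,\qquad\EE|(\wedge^pJ)e-e|^2\to0 .
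\]

Let $\alpha$ be a test $(p-1)$-form. Gaussian integration by parts in $\zeta$ gives
\[
\big|\EE\la(\wedge^pJ)e,\dr\alpha(\Sigma)\ra\big|=\big|\EE\la e,\dr(\Sigma^*\alpha)(\psi)\ra\big|\le\sqrt{pa}\,A_a^{p-1}\big(\EE|\alpha(\Sigma)|^2\big)^{1/2}.
\]
Let $T\to\infty$ and then $k\to\infty$. We obtain, for the measure $\mu$,
\[
|(e,\dr\alpha)|\le C(a)\|\alpha\|+\epsilon(a)\|\dr\alpha\|,
\]
where $C(a)$ and $\epsilon(a)$ do not depend on $\alpha$, and $\epsilon(a)\to0$ as $a\to\infty$.

By the Hahn--Banach theorem, $(e,\dr\alpha)=(Z,\alpha)+(X,\dr\alpha)$ for some square-integrable $Z$ and $X$ with $\|X\|\le\epsilon(a)$. Thus $e-X\in\Obs^{-p}(\mu)$.
\end{proof}

Gaussian integration by parts shows directly that constant polyvectors from $\wedge^p\Pi\D$ lie in $\Obs(\mu')$, so the effective differential is also densely defined. For both theories, $Q^*$ is then the closure of $\dr$, and $QQ^*+Q^*Q$ is the Witten Laplacian. In degree zero it is the operator of the gradient Dirichlet form, that is, of stochastic quantization. The integrated autocorrelation of an observable $O$ is
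\[
\mathcal T_\mu(O)=\int_0^\infty(O,e^{-tQQ^*}O)\,\dr t=\inf\{\|X\|^2:QX=O\}\in[0,\infty].
\]
The second equality follows from the polar decomposition of $Q$.

\begin{cor}\label{cor: dynamics}
\begin{enumerate}[(i)]
\item If $m^2>m_c^2$, the kernel of the Witten Laplacian of $\mu$ consists of the constant functions, and there is a spectral gap in each degree.
\item In the setting of Theorem \ref{A}, there is $C$ such that, for all $O\in L^2(\mu)$,
\[
\mathcal T_{\mu'}(P_*O)\le\mathcal T_\mu(O)\le C\big(\mathcal T_{\mu'}(P_*O)+\|O\|^2\big).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $X$ be in the domains of $Q$ and $Q^*$, and of mean zero if its degree is zero. Then $X=QKX+KQX$. Pairing with $X$ gives $\|X\|\le C(\|Q^*X\|+\|QX\|)$.

(ii) The first inequality holds because $P_*$ is a chain map of norm at most $1$. For the second, let $I$ be the quasi-inverse of $P_*$ and $K$ the homotopy, so that $O=IP_*O+QKO$. If $P_*O=QX'$, then $O=Q(IX'+KO)$.
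\end{proof}

\end{document}
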